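\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp sumset and energy exponents]{Sharp sumset and energy exponents for Ahlfors--David regular sets}
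\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $(\al,M)$-Ahlfors--David regular set $A\sub[N]$ with $0\leq\al<1$ satisfies
\[|A+A|\geq |A|^{1+\frac{(1-\al)\log 2}{2\log M+C}},\qquad E(A)\leq |A|^{3-\frac{(1-\al)\log(3\sqrt3/4)}{2\log M+C}},\]
where $E(A)$ is the additive energy and $C$ is absolute. The constants $\log 2$ and $\log(3\sqrt3/4)$ are both best possible. We also determine the optimal constants in $[N]^n$ and $[0,1]^n$ for every non-integer $0<\al<n$. The proof measures entropy at each scale by adding Gaussian noise, and shows that each oscillation of the resulting local dimension has a definite additive cost.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The discrete setting}
Write $[N]=\{1,\ldots,N\}$, and let $B(x,R)$ be the closed ball of radius $R$ about $x\in\R^n$ in the supremum norm.

\begin{defn}
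Let $M\geq2$. A non-empty set $A\sub[N]^n$ is \emph{$(\al,M)$-Ahlfors--David regular}, or just \emph{$(\al,M)$-regular}, if
\[M^{-1}R^\al\leq|A\cap B(a,R)|\leq MR^\al\qquad(a\in A,\ 1\leq R\leq N).\]
\end{defn}

Tyrrell \cite{Tyr} showed that such a set $A\sub[N]$ with $\al<1$ has $|A+A|\geq|A|^{1+c(1-\al)/\log M}$ for some absolute $c>0$. We find the best constant in this estimate as $M\to\infty$, and do the same for the additive energy
\[E(A)=|\{(a_1,a_2,a_3,a_4)\in A^4:a_1+a_2=a_3+a_4\}|.\]
Throughout the paper,
\[\kappa=\log\frac{3\sqrt3}{4}=0.2616\ldots.\]

\begin{thm}\label{main}
There is an absolute constant $C$ such that every $(\al,M)$-regular set $A\sub[N]$ with $0\leq\al<1$ satisfies
\[|A+A|\geq|A|^{1+\frac{(1-\al)\log2}{2\log M+C}}\qquad\text{and}\qquad E(A)\leq|A|^{3-\frac{(1-\al)\kappa}{2\log M+C}}.\]
\end{thm}

For $0<\al<1$ and large $M$, the first inequality is optimal apart from the value of $C$, and the gain in the second is optimal up to a factor $1+o(1)$. Theorem~\ref{sharp} makes this precise.

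\subsection{The continuous setting}
For bounded $K\sub\R^n$, let $N_\de(K)$ be the least number of cubes of side $\de$ that cover $K$. For a measure $\mu$, put
\[\mathcal E_\de(\mu)=\mu^4\{(x_1,x_2,x_3,x_4):x_1+x_2-x_3-x_4\in B(0,\de)\}.\]

\begin{defn}
Let $0<\de\leq1$ and $M\geq2$, and let $\mu$ be a finite Borel measure supported on a non-empty compact set $K\sub[0,1]^n$. The pair $(K,\mu)$ is \emph{$(\al,M)$-regular on scales $[\de,1]$} if $M^{-1}r^\al\leq\mu(B(x,r))\leq Mr^\al$ for all $x\in K$ and $\de\leq r\leq1$.
\end{defn}

\begin{thm}\label{continuous}
There is an absolute constant $C$ such that, if $n=1$, $0<\al<1$ and $(K,\mu)$ is $(\al,M)$-regular on scales $[\de,1]$, then
\[N_\de(K+K)\gg N_\de(K)^{1+\frac{(1-\al)\log2}{2\log M+C}}\qquad\text{and}\qquad\mathcal E_\de(\mu)\ll M^{10}\de^{\al+\frac{\al(1-\al)\kappa}{2\log M+C}}.\]
\end{thm}

\subsection{Background and motivation}
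The first power saving for the energy of regular sets is due to Dyatlov and Zahl \cite{DZ}, who used it to prove a fractal uncertainty principle. Their gain in the exponent is quasipolynomial in $M$, and their example \cite[Section 6.8.3]{DZ} shows that it can be at most of order $1/\log M$. Cladek and Tao \cite{CT} obtained a gain of $c\min(\al,1-\al)M^{-25}$ on the line, and a quasipolynomial gain for non-integer $\al$ in higher dimensions. Forthcoming work of Murphy, as described in \cite{Tyr}, gives an energy estimate within a factor $\log\log\log M$ of the optimal order on the line. For sumsets, Tyrrell \cite{Tyr} reached the order $1/\log M$ when $\al<1$, by combining a multiscale entropy decomposition with an inverse theorem of Green, Manners and Tao \cite{GMT} and Freiman's theorem.

\smallbreak
To our knowledge, the order $1/\log M$ was not previously known for the energy in any dimension, or for sumsets when $\al>1$, and the sharp constant was not known in any case.

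\smallbreak
We follow \cite{Tyr} in adding up entropy gains across scales, but use no Freiman-type theorem. Its place is taken by Proposition~\ref{flat}, an inequality with linear error in the spirit of Hochman's inverse theorems \cite{Hoc14,Hoc15}. The relevance of those theorems to regular sets was noted by Shmerkin (see the introduction of \cite{CT}), and Kittle and Kogler \cite{KK} have used the link between smoothed entropy and variance as a substitute for them. Our proof of Proposition~\ref{flat} builds on the Fisher information inequality of Stam and Blachman \cite{Sta,Bla} and the Hermite expansion argument of Brown and Barron \cite{Bar}.

\smallbreak
The constant $\kappa$ comes from Beckner's sharp Hausdorff--Young inequality \cite{Bec}, and it enters through the heat flow monotonicity of \cite{CLL,BCCT}. The coupling that we use for sumsets is inspired by stochastic localisation \cite{Eld} and by Lehec's proof of the reverse Brascamp--Lieb inequality \cite{Leh}.

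\subsection{Proof sketch}
Let $X$ take values in $A$, and let $H_X(s)$ be the information about $X$ that survives the addition of Gaussian noise of size $e^s$. We regard $D_X(s)=-H_X'(s)$ as the dimension of $X$ at scale $e^s$. If $A$ has little additive expansion, then for a suitable $X$ this dimension is close to an integer at most scales.

\smallbreak
On the other hand, regularity confines $H_X(s)+\al s$ to an interval of length $2\log M+O(1)$. On the line, $D_X$ can therefore stay near $1$ for a time of at most about $2\log M/(1-\al)$, and near $0$ for a time of at most about $2\log M/\al$. So it must oscillate.

\smallbreak
The main step is to show that each oscillation costs a factor $2$ in the sumset and a factor $e^\kappa$ in the energy. For sumsets, independent summands would only yield a factor $\sqrt2$. We instead couple the summands scale by scale, alternating between monotone transport and independence. For the energy, we add two different kinds of noise to a random additive quadruple. The two resulting entropies differ by about $\kappa D_X(s)$, and monotonicity bounds the oscillation of this difference.

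\subsection{Higher dimensions}
From now on, implied constants may depend on $n$ and on nothing else, unless we say otherwise. For $0<\al<n$, write
\[k=\lfloor\al\rfloor,\qquad\theta=\al-k,\qquad\gamma=\frac{\theta(1-\theta)}{\al}.\]
Thus $\gamma=1-\al$ when $\al<1$, and $\gamma=0$ when $\al$ is an integer. The general form of our results is as follows.

\begin{thm}\label{general}
There is a constant $C=C(n)$ such that the following hold for $0<\al<n$, with $\sigma=\gamma/(2\log M+C)$.
\begin{enumerate}
\item If $A\sub[N]^n$ is $(\al,M)$-regular and $A'\sub\R^n$ is any non-empty finite set, then
\[|A+A'|\geq4^{-k}|A|^{\frac12+\sigma\log2}|A'|^{\frac12}\qquad\text{and}\qquad E(A)\leq(27/16)^k|A|^{3-\sigma\kappa}.\]
\item If $(K,\mu)$ is $(\al,M)$-regular on scales $[\de,1]$, then
\[N_\de(K+K)\gg N_\de(K)^{1+\sigma\log2}\qquad\text{and}\qquad\mathcal E_\de(\mu)\ll M^{10}\de^{\al(1+\sigma\kappa)}.\]
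\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
There is a constant $C'=C'(n)$ with the following property. Let $\eps>0$, let $M$ be sufficiently large in terms of $n$ and $\eps$, and let $0<\al<n$ be a non-integer. Then there are arbitrarily large $(\al,M)$-regular sets $A$ in grids $[N]^n$ with
\[|A+A|\leq2^k|A|^{1+\frac{\gamma\log2}{2\log M-C'}},\]
and arbitrarily large such sets with
\[E(A)\geq(2/3)^k|A|^{3-\frac{\gamma(\kappa+\eps)}{2\log M}}.\]
\end{thm}

Theorem~\ref{sharp} is proved in the appendix. Rescaling its examples by $\de=1/N$ shows that the exponents in the continuous setting are sharp in the same sense. We do not determine the second-order term in the energy exponent.

\section{Preliminaries}
We write $H$ for Shannon entropy, $h$ for differential entropy and $I(\cdot\,;\cdot)$ for mutual information. The chain rule and the data processing inequality are used freely; see \cite{CoTh}. For independent $X$ and $Y$, the entropic Ruzsa distance is given by
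\[d[X,-Y]=H(X+Y)-\tfrac12H(X)-\tfrac12H(Y).\]
The letter $Z$, with or without indices, denotes a standard Gaussian vector, independent of the other variables unless stated otherwise. For a random vector $U$ we put $\|U\|^2=\E|U|^2$, where $|\cdot|$ is the Euclidean norm. Symmetric matrices are compared in the positive semidefinite order. Since Gaussians maximise entropy,
\begin{equation}\label{maxent}
\Cov U\leq r^2\Sigma\quad\Longrightarrow\quad h(U)\leq h(rZ)+\tfrac12\log\det\Sigma.
\end{equation}

\smallbreak
For a finitely supported random vector $X$ and $s\in\R$, define
\begin{gather*}
H_X(s)=I(X;X+e^sZ)=h(X+e^sZ)-h(e^sZ),\\
\Gamma_X(s)=e^{-2s}\,\E\Cov(X\mid X+e^sZ)=\E\Cov(Z\mid X+e^sZ),\qquad D_X(s)=\tr\Gamma_X(s).
\end{gather*}
We call $X+e^sZ$ an \emph{observation of $X$ at scale $s$}. The quantities above are unchanged if $X$ is translated or negated. We have $0\leq\Gamma_X\leq\Id$, and $e^{2s}D_X(s)$ is the least mean square error with which $X$ can be estimated from the observation. Observations $X+r_iZ_i$ with independent noises are together equivalent to one observation at the scale $s$ given by $e^{-2s}=\sum r_i^{-2}$, because their weighted mean is a sufficient statistic.

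\smallbreak
The function $H_X$ is smooth, with $H_X(-\infty)=H(X)$ and $H_X(+\infty)=0$. De Bruijn's identity, in the form of \cite{GSV}, states that
\begin{equation}\label{debruijn}
H_X'=-D_X,\qquad\text{so that}\qquad\int_\R D_X=H(X).
\end{equation}
The formula for the derivative of Fisher information along the heat flow (see \cite{Vil}) becomes $D_X'=2\E\|\Cov(Z\mid X+e^sZ)\|_{\mathrm{HS}}^2-2D_X$. The expectation is at most $\E|Z|^4$, and so
\begin{equation}\label{lip}
|D_X'|\ll1.
\end{equation}

\smallbreak
For $0\leq\Gamma\leq\Id$, put $\tau(\Gamma)=\tr(\Gamma-\Gamma^2)$. If $\lambda_i$ are the eigenvalues of $\Gamma$, then $\sum\min(\lambda_i,1-\lambda_i)\leq2\tau(\Gamma)$. Hence the spectral projection $P$ for the eigenvalues in $[\frac12,1]$ satisfies
\begin{equation}\label{proj}
\tr\big((\Id-P)\Gamma\big)\leq2\tau(\Gamma),\qquad\dist(\tr\Gamma,\Z)\leq|\tr\Gamma-\rank P|\leq2\tau(\Gamma).
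\end{equation}
The vector $\xi=\E[Z\mid X+e^sZ]$ has mean zero, and $\E\xi\xi^T=\E\xi Z^T=\Id-\Gamma_X(s)$. Therefore, for every matrix $L$,
\begin{equation}\label{linear}
\|\xi-LZ\|^2=\tau(\Gamma_X(s))+\|L-(\Id-\Gamma_X(s))\|_{\mathrm{HS}}^2.
\end{equation}

\smallbreak
We also need two known lemmas, whose short proofs we include. The first is Knothe's proof \cite{Kno} of the Brunn--Minkowski inequality in entropic form; compare \cite{Rio}.

\begin{lemma}\label{knothe}
Any two finite mixtures of non-degenerate Gaussians on $\R^n$ have a coupling $(V,V')$ with $h(V+V')\geq\frac12h(V)+\frac12h(V')+n\log2$.
\end{lemma}
\begin{proof}
Take $V=\Phi(Z)$ and $V'=\Psi(Z)$, where $\Phi,\Psi$ are the triangular maps obtained by matching successive conditional distribution functions. These maps are smooth, with positive diagonal derivatives, and so is $\Phi+\Psi$. Any such map is injective, and changes $h(Z)$ by the sum of the expected logarithms of its diagonal derivatives. Now use $\partial_i\Phi_i+\partial_i\Psi_i\geq2(\partial_i\Phi_i\,\partial_i\Psi_i)^{1/2}$.
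\end{proof}

The second is a simple form of the Wasserstein continuity of entropy; compare \cite{PW}.

\begin{lemma}\label{cont}
If $U_0,U_1$ are bounded random vectors in $\R^n$ and $\rho>0$, then
\[|h(U_1+\rho Z)-h(U_0+\rho Z)|\leq\sqrt n\,\rho^{-1}\|U_1-U_0\|.\]
\end{lemma}
\begin{proof}
Let $O_\lambda=(1-\lambda)U_0+\lambda U_1+\rho Z$ have density $p_\lambda$. Integration by parts gives $\frac{d}{d\lambda}h(O_\lambda)=-\E[\nabla\log p_\lambda(O_\lambda)\cdot(U_1-U_0)]$. Since $-\nabla\log p_\lambda(O_\lambda)=\rho^{-1}\E[Z\mid O_\lambda]$, the claim follows by Cauchy--Schwarz.
\end{proof}

\section{Structure of Ahlfors--David regular sets}
To avoid losing a power of $M$ when we discretise, we allow weights. An \emph{$(\al,M)$-regular weight} on $A\sub[N]^n$ is a function $w:A\to[M^{-1},M]$, viewed as a measure, such that
\[M^{-1}R^\al\leq w(B(a,R))\leq MR^\al\qquad(a\in A,\ 1\leq R\leq N).\]
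The upper bound then holds for all $R\geq1$. We put $\omega=\log(\max w/\min w)\leq2\log M$. A regular set carries the regular weight $w=1$, for which $\omega=0$.

\smallbreak
The next lemma is the only place in the proof of the discrete estimates where regularity is used.

\begin{lemma}\label{band}
Let $0<\al<n$, let $w$ be an $(\al,M)$-regular weight on $A\sub[N]^n$, and let $X$ take values in $A$. There are smooth functions $F$ and $\eta\geq0$ on $\R$ such that
\begin{enumerate}
\item $F'=\al-D_X-\eta$ and $\int_\R\eta\leq\log|A|-H(X)+\omega$;
\item $|F(s)|\leq\log M+O(1)$ for $0\leq s\leq\log N$;
\item $F(s)\to\pm\infty$ as $s\to\pm\infty$.
\end{enumerate}
Moreover, $\int_0^{\log N}D_X\geq H(X)-O(1)$.
\end{lemma}
\begin{proof}
Let $X^*$ have law $w/w(A)$, and let $\mathcal K(s)$ be the relative entropy of $X+e^sZ$ with respect to $X^*+e^sZ$. By data processing, $\mathcal K$ is non-increasing, and
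\[0\leq\mathcal K(s)\leq\log w(A)-\E\log w(X)-H(X)\leq\log|A|-H(X)+\omega.\]
Define $F(s)=H_X(s)+\mathcal K(s)+\al s-\log w(A)$ and $\eta=-\mathcal K'$. Writing out the density of $X^*+e^sZ$ gives
\[F(s)=\al s-\frac n2-\E\log\sum_{a\in A}w(a)\exp\Big(-\frac12\big|Z+e^{-s}(X-a)\big|^2\Big),\]
so $F$ and $\eta$ are smooth. Parts (1) and (3) follow from \eqref{debruijn} and the boundedness of $H_X$ and $\mathcal K$.

\smallbreak
For (2), use $\frac14|u|^2-\frac12|Z|^2\leq\frac12|Z+u|^2\leq|Z|^2+|u|^2$. The sum over $a$ is at least
\[e^{-|Z|^2-n}w(B(X,e^s))\geq e^{-|Z|^2-n}M^{-1}e^{\al s},\]
and at most
\[e^{|Z|^2/2}\sum_{j\geq1}e^{-(j-1)^2/4}w(B(X,je^s))\ll e^{|Z|^2/2}Me^{\al s}.\]

\smallbreak
Finally, $X\in\Z^n$ is determined by $X+Z$ and the integer parts of the coordinates of $Z$, so $H_X(0)\geq H(X)-O(1)$. Also $H_X(\log N)\ll1$ by \eqref{maxent}. The last assertion now follows from \eqref{debruijn}.
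\end{proof}

\section{Integrality of the local dimension}
In this section we show that small Ruzsa distance forces $\Gamma_X(s)$ to be close to an orthogonal projection at most scales.

\begin{prop}\label{flat}
Let $X,Y$ be independent and finitely supported in $\R^n$, and put $\Gamma=\frac12(\Gamma_X+\Gamma_Y)$. Then
\[\int_\R\tau(\Gamma(s))\,ds\leq4d[X,-Y],\qquad\int_\R|D_X-D_Y|\leq2d[X,-Y].\]
Moreover, we have the Shannon--Stam inequality
\begin{equation}\label{stam}
H_{X+Y}(s+\tfrac12\log2)\geq\tfrac12H_X(s)+\tfrac12H_Y(s).
\end{equation}
\end{prop}
\begin{proof}
Put $S=X+Y$ and $D=\tr\Gamma$, and define
\[a(s)=D_S(s)-D(s),\qquad b(s)=D_S(s+\tfrac12\log2)-D(s).\]
By \eqref{debruijn}, both functions have integral $d[X,-Y]$. Fix $s$, and write $J_X=\Id-\Gamma_X(s)$, $J_Y=\Id-\Gamma_Y(s)$ and $J=\Id-\Gamma(s)$.

\smallbreak
Using the \emph{same} Gaussian $Z$ three times, let
\[\xi(X,Z)=\E[Z\mid X+e^sZ],\quad\xi'(Y,Z)=\E[Z\mid Y+e^sZ],\quad\zeta=\E[Z\mid S+e^sZ].\]
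Since $\xi=\E[Z\mid X+e^sZ,Y]$, the vector $\zeta$ is a conditional expectation of $\xi$. Hence $\|\xi-\zeta\|^2=D_S-D_X$, and similarly $\|\xi'-\zeta\|^2=D_S-D_Y$. It follows that
\[|D_X-D_Y|\leq2a,\qquad\|\xi-\xi'\|^2\leq4a.\]
The first of these gives the second assertion of the proposition.

\smallbreak
Expanding in Hermite polynomials, we can write
\[\E[\xi\mid Z]=J_XZ+\psi(Z),\qquad\E[\xi'\mid Z]=J_YZ+\psi'(Z),\]
where $\psi,\psi'$ contain only terms of degree at least $2$. Put $p=\|\psi(Z)\|^2+\|\psi'(Z)\|^2$. Given $Z$, the vectors $\xi$ and $\xi'$ are independent, so
\[\E[\xi\cdot\xi']=\tr(J_XJ_Y)+\E[\psi(Z)\cdot\psi'(Z)]\leq\tr(J^2)+p/2.\]
As $\|\xi\|^2+\|\xi'\|^2=2\tr J$, we obtain
\begin{equation}\label{flat1}
\tau(\Gamma(s))=\tr(J-J^2)\leq2a+p/2.
\end{equation}

\smallbreak
To bound $p$, take independent $Z_1,Z_2$ and put $G=(Z_1+Z_2)/\sqrt2$. Let
\[\Theta=\E[G\mid X+e^sZ_1,Y+e^sZ_2]=\frac{\xi(X,Z_1)+\xi'(Y,Z_2)}{\sqrt2},\qquad\zeta^+=\E[G\mid S+\sqrt2e^sG].\]
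Again $\zeta^+$ is a conditional expectation of $\Theta$, so
\[\|\Theta-\zeta^+\|^2=\|\Theta\|^2-\|\zeta^+\|^2=b.\]
In particular $b\geq0$, and integrating this from $s$ to $\infty$ proves \eqref{stam}.

\smallbreak
Now condition $\Theta-\zeta^+$ on $(Z_1,Z_2)$ and discard the Hermite terms of degree less than $2$. These operations turn $\zeta^+$ into a function of $G$. Hence $\Psi=(\psi(Z_1)+\psi'(Z_2))/\sqrt2$ is within $\sqrt b$ of a function of $G$. Conditioning on $G$ multiplies the norm of a degree $j$ Hermite term in $Z_1$ or $Z_2$ by $2^{-j/2}$. Therefore
\[\|\Psi\|^2=p/2,\qquad\|\E[\Psi\mid G]\|^2\leq\tfrac18\big(\|\psi(Z)\|+\|\psi'(Z)\|\big)^2\leq p/4,\]
and so $b\geq p/4$. By \eqref{flat1} we have $\tau(\Gamma)\leq2a+2b$, and we conclude by integrating.
\end{proof}

\section{Local entropy growth}

\subsection{Setup}
Fix a sufficiently large constant $C_0=C_0(n)$. The following definition expresses that $D_X$ is nearly an integer, and that each of its oscillations uses up an amount $c$ from a total of $g$.

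\begin{defn}\label{controlled}
Let $0<c\leq1$ and $g\geq0$. A finitely supported random vector $X$ in $\R^n$ is \emph{$(c,g)$-controlled} if there is a measurable function $\eps:\R\to[0,\infty)$ such that $\int\eps\leq C_0g$, $\dist(D_X(s),\Z)\leq\eps(s)$ for all $s$, and
\begin{equation}\label{osc}
c\sum_{j=1}^m\big(D_X(s_j)-D_X(t_j)\big)\leq g+\sum_{j=1}^m\big(\eps(s_j)+\eps(t_j)\big)
\end{equation}
whenever $s_1>t_1>\cdots>s_m>t_m$.
\end{defn}

We verify this property with $c=\log2$ for sumsets, and with $c=\kappa$ for the energy. Neither argument uses regularity.

\subsection{Sumsets}
\begin{prop}\label{sumprop}
Let $X,Y$ be finitely supported in $\R^n$, and put
\[g=\log|\supp X+\supp Y|-\tfrac12H(X)-\tfrac12H(Y).\]
Then $X$ is $(\log2,g)$-controlled.
\end{prop}
\begin{proof}
Write $\overline H=\frac12(H_X+H_Y)$, $\Gamma=\frac12(\Gamma_X+\Gamma_Y)$, $D=\tr\Gamma$ and $\tau(s)=\tau(\Gamma(s))$. Let $\nu(s)=\lfloor D(s)+\frac12\rfloor$. Since $0\leq d[X,-Y]\leq g$, Proposition~\ref{flat} and \eqref{proj} give
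\begin{equation}\label{sumerr}
\int\tau\leq4g,\qquad\int|D_X-D|\leq g,\qquad|D-\nu|\leq2\tau.
\end{equation}
It is therefore enough to find $\eps_0\geq0$ with $\int\eps_0\ll g$ such that
\begin{equation}\label{nuosc}
\log2\sum_{j=1}^m\big(\nu(s_j)-\nu(t_j)\big)\leq g+\sum_{j=1}^m\big(\eps_0(s_j)+\eps_0(t_j)\big).
\end{equation}

\smallbreak
\emph{Step 1: the error function.} Let $\mathcal Z=\{s:D(s)\in\frac12+\Z\}$. If $\mathcal Z$ is empty then $\nu$ is constant and we can take $\eps_0=0$. Otherwise put $\varrho(s)=\dist(s,\mathcal Z)$ and $v(s)=s-\varrho(s)/2$, and let $\eps_0(s)$ be a large constant multiple of
\[\tau(s)+e^{-\varrho(s)/2}+\int_{v(s)-1}^{v(s)}\tau.\]
By \eqref{lip} and \eqref{sumerr}, we have $\tau\geq1/8$ on an interval of length $\gg1$ about each point of $\mathcal Z$. Thus $e^{-\varrho(s)/2}\ll\int e^{-|s-u|/2}\tau(u)\,du$. Also $v(s')-v(s)\geq(s'-s)/2$ for $s'>s$, so the last term has integral at most $2\int\tau$. Hence $\int\eps_0\ll g$.

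\smallbreak
Relabel $s_1,t_1,\ldots,s_m,t_m$ as $u_1>\cdots>u_{2m}$, and put $u_0=+\infty$. Deleting two adjacent terms with the same value of $\nu$ preserves the left side of \eqref{nuosc} and does not increase the right side. We may therefore assume that adjacent terms have different values of $\nu$. There is then a point of $\mathcal Z$ between them, and so
\begin{equation}\label{gap}
|u_i-u_{i'}|\geq\varrho(u_i)\qquad\text{whenever }i\geq1\text{ and }|i-i'|=1.
\end{equation}

\smallbreak
\emph{Step 2: the coupling.} Define $r_i$ by $r_i^{-2}=e^{-2u_i}-e^{-2u_{i-1}}$. Let $V_i=X+r_iZ_i$, with independent noises, and define $V_i'=Y+r_iZ_i'$ in the same way. Then $(V_1,\ldots,V_i)$ is equivalent to an observation of $X$ at scale $u_i$.

\smallbreak
We couple the vectors $(V_1,\ldots,V_{2m},X)$ and $(V_1',\ldots,V_{2m}',Y)$ one entry at a time. Let $\FF_i$ be generated by $V_1,V_1',\ldots,V_i,V_i'$. Given $\FF_{i-1}$, we sample $V_i$ from its conditional law given $V_1,\ldots,V_{i-1}$, and $V_i'$ from its conditional law given $V_1',\ldots,V_{i-1}'$. For odd $i$ we couple these two laws by Lemma~\ref{knothe}, whose construction depends measurably on the past. For even $i$ we sample them independently. Finally, given $\FF_{2m}$, we sample $X$ and $Y$ independently from their conditional laws.

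\smallbreak
Each of the two vectors keeps its law, and conditioning either of them on $\FF_i$ is the same as conditioning it on its own first $i$ entries. In particular, $Z_i=(V_i-X)/r_i$ is still a standard Gaussian. With $\widehat X_i=\E[X\mid\FF_i]$, we have
\begin{equation}\label{marg}
\Cov(X-\widehat X_i)=e^{2u_i}\Gamma_X(u_i),\qquad h(V_i\mid\FF_{i-1})-h(r_iZ)=H_X(u_i)-H_X(u_{i-1}).
\end{equation}
The same holds for $Y$, with $\widehat Y_i=\E[Y\mid\FF_i]$.

\smallbreak
Put $S=X+Y$ and
\[g_i=H(S\mid\FF_{i-1})-H(S\mid\FF_i)-\big(\overline H(u_i)-\overline H(u_{i-1})\big).\]
By conditional independence, $H(S\mid\FF_{2m})\geq\frac12H(X)+\frac12H(Y)-\overline H(u_{2m})$. Since also $H(S)\leq\log|\supp X+\supp Y|$, telescoping gives
\begin{equation}\label{tele}
g\geq g_1+\cdots+g_{2m}.
\end{equation}
If $T$ is $\FF_i$-measurable and has finite conditional differential entropy, then
\[H(S\mid\FF_{i-1})-H(S\mid\FF_i)\geq I(S;T\mid\FF_{i-1})\geq h(T\mid\FF_{i-1})-h(T-S).\]
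So if $\Cov(T-S)\leq r_i^2\Sigma$, then \eqref{maxent} and \eqref{marg} give
\begin{equation}\label{test}
g_i\geq h(T\mid\FF_{i-1})-\tfrac12h(V_i\mid\FF_{i-1})-\tfrac12h(V_i'\mid\FF_{i-1})-\tfrac12\log\det\Sigma.
\end{equation}

\smallbreak
\emph{Step 3: odd $i$.} Write $s=u_i$, and take $T=V_i+V_i'$. Then $T-S=r_i(Z_i+Z_i')$, and
\[\Cov(Z_i+Z_i')=4\Id-\Cov(Z_i-Z_i').\]
The conditional expectations of $r_i(Z_i-Z_i')$ given $\FF_{i+1}$ and given $\FF_i$ differ by
\[(\widehat Y_{i+1}-\widehat Y_i)-(\widehat X_{i+1}-\widehat X_i).\]
Since $i+1$ is even, these two increments are independent given $\FF_i$, and they have conditional mean zero. Put $q_i=e^{2(u_i-u_{i-1})}$, so that $e^{2u_i}/r_i^2=1-q_i$. By orthogonality of martingale increments, \eqref{marg} and \eqref{gap},
\[\Cov(Z_i-Z_i')\geq2(1-q_i)\big(\Gamma(u_i)-q_{i+1}\Gamma(u_{i+1})\big)\geq2\Gamma(s)-4e^{-2\varrho(s)}\Id.\]
Lemma~\ref{knothe} and \eqref{test} now give
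\[g_i\geq-\tfrac12\log\det\big(\Id-\tfrac12\Gamma(s)+e^{-2\varrho(s)}\Id\big).\]
Rounding each eigenvalue of $\Gamma(s)$ to $0$ or $1$, as in \eqref{proj}, we conclude that
\begin{equation}\label{odd}
g_i\geq\tfrac{\log2}2\,\nu(s)-O\big(\tau(s)+e^{-2\varrho(s)}\big).
\end{equation}

\smallbreak
\emph{Step 4: even $i$.} Write $s=u_{i-1}$ and $t=u_i$, and take $T=V_i+\widehat Y_i$. Then
\[T-S=(V_i-\widehat X_i)-(X-\widehat X_i)-(Y-\widehat Y_i).\]
The first term is $\FF_i$-measurable, so it is uncorrelated with the other two, and its covariance is $r_i^2\Id-e^{2t}\Gamma_X(t)$. The sum of the other two has covariance at most $2e^{2t}(\Gamma_X(t)+\Gamma_Y(t))$. As $e^t\leq r_i$, we can take $\Sigma=\Id+\Gamma_X(t)+2\Gamma_Y(t)$ in \eqref{test}. We average this bound with the one obtained by exchanging $X$ and $Y$. By concavity of $\log\det$,
\begin{equation}\label{even1}
g_i\geq\tfrac12(\Psi+\Psi')-\tfrac12\log\det(\Id+3\Gamma(t))=\tfrac12(\Psi+\Psi')-\nu(t)\log2+O(\tau(t)),
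\end{equation}
where
\[\Psi=h(V_i+\widehat Y_i\mid\FF_{i-1})-h(V_i\mid\FF_{i-1}),\qquad\Psi'=h(V_i'+\widehat X_i\mid\FF_{i-1})-h(V_i'\mid\FF_{i-1}).\]

\smallbreak
To estimate $\Psi$, fix the outcome of $\FF_{i-1}$. Let $\widetilde X$ have the conditional law of $X$, and let $(\widetilde Y,\widetilde U)$ be independent of $\widetilde X$ with the conditional law of $(Y,\widehat Y_i)$. Since $i$ is even, $(V_i,\widehat Y_i)$ has the conditional law of $(\widetilde X+r_iZ,\widetilde U)$. The function
\[f(\rho)=h(\widetilde X+\widetilde U+\rho Z)-h(\widetilde X+\rho Z)=I(\widetilde U;\widetilde X+\widetilde U+\rho Z)\]
is non-negative and non-increasing, and $\Psi$ is the average of $f(r_i)$ over $\FF_{i-1}$.

\smallbreak
Suppose that $\varrho(s)\geq2$. Write $v=v(s)$, and define $\rho$ and $v'$ by
\[\rho^{-2}=e^{-2v}-e^{-2s},\qquad e^{-2v'}=2\rho^{-2}+e^{-2s}.\]
By \eqref{gap} we have $v-t\geq\varrho(s)/2$, and so $\rho\geq r_i$. Lemma~\ref{cont} and \eqref{stam} give
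\[f(r_i)\geq f(\rho)\geq\tfrac12(H_{\widetilde X}+H_{\widetilde Y})\big(\log(\rho/\sqrt2)\big)-H_{\widetilde X}(\log\rho)-\sqrt n\,\rho^{-1}\|\widetilde Y-\widetilde U\|.\]
We average over $\FF_{i-1}$. By the chain rule, $H_{\widetilde X}(\log\rho)$ averages to $H_X(v)-H_X(s)$, and $H_{\widetilde X}(\log(\rho/\sqrt2))$ averages to $H_X(v')-H_X(s)$, and similarly for $Y$. The last term averages to at most $ne^t/\rho\leq ne^{-\varrho(s)/2}$, by \eqref{marg}. Treating $\Psi'$ in the same way, we obtain
\[\tfrac12(\Psi+\Psi')\geq\overline H(v')-\overline H(v)-ne^{-\varrho(s)/2}=\int_{v'}^vD-ne^{-\varrho(s)/2}.\]
Here $v-v'=\frac12\log(2-e^{-\varrho(s)})$. Thus $[v',v]$ lies in $(s-\varrho(s),s)$, where $\nu$ is constant. By \eqref{sumerr},
\begin{equation}\label{even2}
\tfrac12(\Psi+\Psi')\geq\tfrac{\log2}2\,\nu(s)-O\Big(e^{-\varrho(s)/2}+\int_{v(s)-1}^{v(s)}\tau\Big).
\end{equation}
This also holds when $\varrho(s)<2$, because $\Psi,\Psi'\geq0$.

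\smallbreak
Adding \eqref{odd}, \eqref{even1} and \eqref{even2} gives
\[g_{2j-1}+g_{2j}\geq\big(\nu(s_j)-\nu(t_j)\big)\log2-\eps_0(s_j)-\eps_0(t_j),\]
and \eqref{nuosc} follows from \eqref{tele}.
\end{proof}

\subsection{Additive energy}
For the energy, the uniform distribution on $A$ need not be the right choice, since different parts of $A$ may oscillate at different scales. We pass instead to an extremal distribution, a device familiar from \cite{GGMT}.

\begin{lemma}\label{extremal}
Let $A\sub\Z^n$ be finite and non-empty, and let $g=\log(|A|^3/E(A))$. There are a random vector $X$ in $A$ and random vectors $X_1,\ldots,X_4$ with sum zero, each distributed as $X$ or $-X$, such that
\[\Delta:=3H(X)-H(X_1,X_2,X_3)\leq g,\qquad H(X)\geq\log|A|-g,\]
and
\[\int_\R\tau(\Gamma_X(s))\,ds\leq36\Delta.\]
\end{lemma}
\begin{proof}
Let $\Lambda$ be the maximum of $\sum_x(f*f)(x)^2$ over real functions $f$ supported on $A$ with $\sum f^2=1$, and let $f\geq0$ attain it. Testing with a constant function gives $\Lambda\geq E(A)/|A|^2$. Give $(X_1,\ldots,X_4)$ the law
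\[\Lambda^{-1}f(x_1)f(x_2)f(-x_3)f(-x_4)\qquad(x_1+x_2+x_3+x_4=0).\]
Let $X$ have law $f^2$, and write $\epsilon_1=\epsilon_2=1$ and $\epsilon_3=\epsilon_4=-1$. H\"older's inequality on the Fourier side and the definition of $\Lambda$ show that, for all real functions $\phi_i$,
\[\E\prod_{i=1}^4\phi_i(X_i)\leq\prod_{i=1}^4\|\phi_i(\epsilon_iX)\|.\]
Equality holds when every $\phi_i$ is $1$. Perturbing one function to first order shows that $X_i$ has the law of $\epsilon_iX$. Consequently
\[H(X_1,X_2,X_3)=\log\Lambda+2H(X),\qquad g\geq\log(|A|/\Lambda)=\Delta+\big(\log|A|-H(X)\big).\]
Both terms on the right are non-negative, which proves the first two assertions.

\smallbreak
Now replace each $\phi_i$ by $1+\lambda\phi_i$, where $\E\phi_i(X_i)=0$. The terms of order $\lambda^2$ give $\|\sum\phi_i(X_i)\|^2\leq2\sum\|\phi_i(X_i)\|^2$. Hence, for any random variable $R$,
\[\sum_i\|\phi_i(X_i)-R\|^2\geq\sum_i\|\phi_i(X_i)\|^2-\tfrac14\Big\|\sum_i\phi_i(X_i)\Big\|^2\geq\tfrac12\sum_i\|\phi_i(X_i)\|^2.\]
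Treating means separately and working coordinatewise, we deduce that
\begin{equation}\label{poincare}
\sum_{i=1}^4\|\phi_i(X_i)-\E R\|^2\leq2\sum_{i=1}^4\|\phi_i(X_i)-R\|^2
\end{equation}
for all vector-valued functions $\phi_i$, not necessarily centred, and all random vectors $R$.

\smallbreak
Next we condition, as in the entropic Balog--Szemer\'edi--Gowers lemma of Tao \cite{Tao}. Given $U=X_1+X_2$, the pairs $(X_1,X_2)$ and $(X_3,X_4)$ are independent. Thus
\[3H(X)-\Delta=H(X_1,X_2)+H(X_3,X_4)-H(U)\leq4H(X)-H(U),\]
and $H(U)\leq H(X)+\Delta$. In the same way, $H(X_1+X_3)\leq H(X)+\Delta$. Also
\[H(X_1\mid U)+H(X_3\mid U)=3H(X)-\Delta-H(U)\geq2H(X)-2\Delta.\]
Write $X_i^u$ for $X_i$ conditioned on $U=u$. Then $X_2^u=u-X_1^u$ and $X_4^u=-u-X_3^u$, so these bounds give
\begin{equation}\label{bsg}
\sum_{i=1}^4I(X_i;U)\leq4\Delta,\qquad\E_u\,d[X_1^u,-X_3^u]\leq2\Delta.
\end{equation}

\smallbreak
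Fix $s$. Put $\Gamma^u=\frac12(\Gamma_{X_1^u}(s)+\Gamma_{X_3^u}(s))$ and $J^u=\Id-\Gamma^u$, and let
\[\xi_i=\E[Z\mid X_i+e^sZ],\qquad\xi_i^*=\E[Z\mid X_i+e^sZ,U].\]
Applying \eqref{linear} conditionally on $U$ gives $\sum_i\|\xi_i^*-J^UZ\|^2=4\E\tau(\Gamma^U)$. For each fixed value $z$ of $Z$, the vector $\xi_i$ is a function of $X_i$, so we can apply \eqref{poincare} with $R=J^Uz$. Together with \eqref{linear}, this gives
\begin{align*}
4\tau(\Gamma_X(s))\leq\sum_i\|\xi_i-(\E J^U)Z\|^2&\leq2\sum_i\|\xi_i-J^UZ\|^2\\
&\leq4\sum_i\|\xi_i-\xi_i^*\|^2+16\E\tau(\Gamma^U).
\end{align*}
Here $\|\xi_i-\xi_i^*\|^2=D_{X_i}(s)-\E_uD_{X_i^u}(s)$, which has integral $I(X_i;U)$. By Proposition~\ref{flat} and \eqref{bsg}, the right side has integral at most $16\Delta+128\Delta$.
\end{proof}

\begin{prop}\label{enprop}
The random vector $X$ of Lemma~\ref{extremal} is $(\kappa,g)$-controlled.
\end{prop}
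\begin{proof}
Write $D=D_X$, $\tau(s)=\tau(\Gamma_X(s))$ and $W=(X_1,X_2,X_3)\in\R^{3n}$. An orthogonal change of variables in the index $i$ turns $W$ into $(W',W'')\in\R^n\times\R^{2n}$, where $W'=(X_1+X_2+X_3)/\sqrt3$. Put
\[\widetilde W=\big(\sqrt3\,W',\tfrac{\sqrt3}2W''\big).\]
A direct calculation shows that $X_i=\pi_i\widetilde W$ for $1\leq i\leq4$, where the linear maps $\pi_i$ satisfy $\pi_i\pi_i^T=\Id$ and $\frac34\sum\pi_i^T\pi_i=\Id$. Thus an observation of $\widetilde W$ yields an observation of each $X_i$ at the same scale. Estimating each $X_i$ from its own observation gives $D_{\widetilde W}\leq\frac34\cdot4D=3D$. Similarly $D_W\leq3D$. Since $\int(3D-D_{\widetilde W})=\Delta$, the function $G=H_{\widetilde W}-H_W$ satisfies
\begin{equation}\label{Gosc}
\sum_j\big(G(s_j)-G(t_j)\big)=\sum_j\int_{t_j}^{s_j}(D_W-D_{\widetilde W})\leq\Delta
\end{equation}
whenever $s_1>t_1>\cdots>s_m>t_m$. As $\Delta\leq g$, and $\dist(D,\Z)\leq2\tau$ by \eqref{proj}, it remains to prove that
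\begin{equation}\label{Gapprox}
\int_\R|G-\kappa D|\ll\Delta.
\end{equation}

\smallbreak
Define
\[\HH(a,b)=I(W;W'+e^aZ',W''+e^bZ''),\]
so that $H_W(s)=\HH(s,s)$ and $H_{\widetilde W}(s)=\HH(s-\frac12\log3,s+\frac12\log\frac43)$. By the chain rule and \eqref{debruijn}, $-e^{2a}\partial_a\HH$ is the least mean square error in estimating $W'$ from these two observations. Likewise $-e^{2b}\partial_b\HH$ is the least mean square error for $W''$.

\smallbreak
Fix $s$, let $a,b\in[s-1,s+1]$, and let $P$ be the projection associated with $\Gamma_X(s+1)$ in \eqref{proj}. We let $P$ act on each copy of $\R^n$. By adding further noise we can simulate observations of $X_1,X_2,X_3$ at scale $s+1$. We can therefore estimate $(\Id-P)W$ with mean square error at most $6e^{2s+2}\tau(s+1)$. Projecting the observations themselves estimates $PW'$ and $PW''$ with errors $e^{2a}\rank P$ and $2e^{2b}\rank P$. Hence, with
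\[Q(s)=D(s+1)+(6e^4+2)\tau(s+1),\]
we have $-\partial_a\HH\leq Q(s)$ and $-\partial_b\HH\leq2Q(s)$. The same argument applied to $X$ alone gives $D(s)\leq Q(s)$.

\smallbreak
Thus $\HH(a,b)+(a+2b)Q(s)$ is non-decreasing in each variable on $[s-1,s+1]^2$. Any two of its values on this square differ by at most the difference between its values at $(s+1,s+1)$ and $(s-1,s-1)$, which is
\[R(s)=6Q(s)-\int_{s-1}^{s+1}D_W.\]
Since $\frac12\log3-\log\frac43=\kappa$, it follows that $|G(s)-\kappa Q(s)|\leq R(s)$. By \eqref{debruijn} and Lemma~\ref{extremal},
\[\int|Q-D|=\int(Q-D)\ll\Delta,\qquad\int R=6\int Q-2H(W)=2\Delta+6\int(Q-D)\ll\Delta.\]
This proves \eqref{Gapprox}. By \eqref{Gosc}, we can take $\eps=|G-\kappa D|+2\tau$ in Definition~\ref{controlled}.
\end{proof}

\section{Accumulating entropy growth across scales}

\subsection{Counting oscillations}
We apply \eqref{osc} at the scales where the function $F$ of Lemma~\ref{band} crosses a given level, and then average over the level.

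\begin{prop}\label{count}
Let $0<\al<n$, and let $w$ be an $(\al,M)$-regular weight on $A\sub[N]^n$. Suppose that $X$ takes values in $A$ and is $(c,g)$-controlled, where $g\geq\log(4/3)$ and $H(X)\geq\log|A|-g$. Then, for some $C=C(n)$,
\[g\geq\frac{c\gamma\log|A|}{2\log M+C}-2kc-O\Big(\frac{\omega}{\log M}\Big).\]
\end{prop}
\begin{proof}
Write $D=D_X$, and let $\eps$ be as in Definition~\ref{controlled}. We may replace $\eps$ by $\min(\eps,n)$. Indeed, a pair $(s_j,t_j)$ at which this changes $\eps$ contributes at least as much to the right of \eqref{osc} as to the left, and can be omitted.

\smallbreak
Let $F$ and $\eta$ be given by Lemma~\ref{band}, so that $\int\eta\leq g+\omega$. Choose $L=\log M+O(1)$ such that $\Omega=F^{-1}([-L,L])$ contains $[0,\log N]$. By Sard's theorem, almost every $\lambda$ is a regular value of $F$. Since $F(\pm\infty)=\pm\infty$, the solutions of $F=\lambda$ then form a finite sequence
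\[t_0>s_1>t_1>\cdots>s_m>t_m,\qquad F'(t_j)>0>F'(s_j).\]
By \eqref{osc} and the fact that $D(t_0)\geq0$,
\[g\geq\sum_{F(s)=\lambda}\big(-cD(s)\sgn F'(s)-\eps(s)\big),\qquad\text{while}\qquad\sum_{F(s)=\lambda}\sgn F'(s)=1.\]
Integrating over $\lambda\in[-L,L]$ and changing variables gives
\[2Lg\geq-c\int_\Omega DF'-\int_\Omega\eps|F'|,\qquad\int_\Omega F'=2L.\]
Since $|F'|\leq n+\eta$ and $\eps\leq n$, we have $\int\eps|F'|\ll g+\omega$. Put $\beta=k(k+1)/\al$, and note that $0\leq\beta\leq2k$. Then
\[2L(g+c\beta)\geq c\int_\Omega(D-\beta)(D+\eta-\al)-O(g+\omega)\geq c\int_\Omega(D-\beta)(D-\al)-O(g+\omega).\]

\smallbreak
We have $\al+\beta+\gamma=2k+1$ and $\al\beta=k(k+1)$. Therefore
\[(D-\beta)(D-\al)=\gamma D+(D-k)(D-k-1)\geq\gamma D-\dist(D,\Z)\geq\gamma D-\eps.\]
By the last part of Lemma~\ref{band}, $\int_\Omega D\geq\log|A|-g-O(1)$. As $\gamma\leq1$ and $g\gg1$, we arrive at
\[2L(g+2kc)\geq c\gamma\log|A|-O(g+\omega).\]
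The proposition follows on moving the term $O(g)$ to the left.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{general}(1).]
The case $|A|=1$ is trivial, so assume that $|A|\geq2$. We use the weight $w=1$, for which $\omega=0$.

\smallbreak
For the sumset estimate, let $X$ and $Y$ be uniform on $A$ and $A'$, and put
\[g=\log|A+A'|-\tfrac12\log(|A||A'|).\]
Since $|A+A'|\geq|A|+|A'|-1\geq(2|A||A'|)^{1/2}$, we have $g\geq\log(4/3)$. Propositions~\ref{sumprop} and~\ref{count} give $g\geq\sigma\log2\log|A|-k\log4$, as required.

\smallbreak
For the energy, put $g=\log(|A|^3/E(A))$. Order $A$ lexicographically as $a_1<\cdots<a_{|A|}$. Then $a_i+a_j$ has at most $\min(i+j-1,2|A|+1-i-j)$ representations, and summing gives the standard bound $E(A)\leq(2|A|^3+|A|)/3\leq\frac34|A|^3$. Thus $g\geq\log(4/3)$. Lemma~\ref{extremal} and Propositions~\ref{enprop} and~\ref{count} give $g\geq\sigma\kappa\log|A|-2k\kappa$, and $e^{2\kappa}=27/16$.
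\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
For $\al>0$, take $n=1$ and $A'=A$ in Theorem~\ref{general}(1). A $(0,M)$-regular set is $(\al,MN^\al)$-regular for every $\al>0$, so the case $\al=0$ follows by letting $\al\to0$.
\end{proof}

\section{From discrete to continuous}
We adapt the discretisation in \cite[Section 6]{Tyr}. Counting occupied cubes there replaces $M$ by a multiple of $M^2$, which would halve our exponents, so we keep track of the measure as well.

\begin{proof}[Proof of Theorem~\ref{general}(2) and Theorem~\ref{continuous}.]
Put $N=\lfloor\de^{-1}\rfloor+1$ and $Q_a=\de(a+[-1,0)^n)$. Let $A$ be the set of $a\in[N]^n$ for which $Q_a$ meets $K$. Choose $x_a\in K\cap Q_a$ and define
\[w(a)=\de^{-\al}\mu(B(x_a,\de))\in[M^{-1},M].\]

\smallbreak
Let $a\in A$ and $1\leq R\leq N$. The balls $B(x_{a'},\de)$ with $a'\in A\cap B(a,R)$ overlap boundedly and lie in $B(x_a,3R\de)$. The upper regularity bound for $\mu$ extends to radii greater than $1$, so $w(B(a,R))\ll MR^\al$. If $R\geq2$, these balls also cover $K\cap B(x_a,R\de/2)$, and so $w(B(a,R))\gg M^{-1}R^\al$. For $R<2$ this lower bound follows from $w(a)\geq M^{-1}$. Hence $w$ is an $(\al,O(M))$-regular weight.

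\smallbreak
We now repeat the proof of Theorem~\ref{general}(1) with this weight. Since $\omega\ll\log M$, the last term in Proposition~\ref{count} is $O(1)$. After enlarging $C$, we obtain
\[|A+A|\gg|A|^{1+\sigma\log2},\qquad E(A)\ll|A|^{3-\sigma\kappa}.\]
The first assertion follows because $N_\de(K)\leq|A|$ and $N_\de(K+K)\gg|A+A|$.

\smallbreak
For the second, each $Q_a$ has measure at most $M\de^\al$. A quadruple counted by $\mathcal E_\de(\mu)$ lies in cubes whose indices satisfy $a_1+a_2-a_3-a_4=v$ for one of $O(1)$ vectors $v$. By Cauchy--Schwarz, each $v$ gives at most $E(A)$ solutions. Since $|A|\leq Mw(A)\ll M^2\de^{-\al}$, we conclude that
\[\mathcal E_\de(\mu)\ll M^4\de^{4\al}|A|^{3-\sigma\kappa}\ll M^{10}\de^{\al(1+\sigma\kappa)}.\]
Theorem~\ref{continuous} is the case $n=1$.
\end{proof}

\appendix
\section{Extremal digit constructions}
We prove Theorem~\ref{sharp} by refining the digit construction of Dyatlov and Zahl \cite[Section 6.8.3]{DZ}, which is also used in the appendix of \cite{Tyr}. We space the digits so that both regularity bounds are nearly attained. For the energy, we also restrict blocks of digits to an approximate Euclidean ball.

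\smallbreak
Fix integers $\ell,p\geq1$ and a non-empty set $\Sigma_0\sub\{0,\ldots,p-1\}^\ell$. In this appendix, implied constants may depend on $n$, $\ell$ and $p$. For a positive integer $u$, put
\[b=pu,\qquad\Sigma=\{uy:y\in\Sigma_0\}+\{0,\ldots,u-1\}^\ell,\qquad\beta=|\Sigma|^{1/\ell}\in[u,b],\]
and
\[T=\beta^{(1-\theta)/2},\qquad q_j=\big\lceil(T\beta^j)^{1/\theta}\big\rceil.\]
Let $m$ be a multiple of $\ell$, and let $N=q_m$. Let $A_1$ consist of the numbers $1+\sum_{j<m}a_jq_j$ for which each of the $m/\ell$ consecutive blocks of $\ell$ digits lies in $\Sigma$. Finally, put
\[A=A_1\times[N]^k\times\{1\}^{n-k-1}.\]

\smallbreak
Suppose that $T^2\geq4p$. Then $q_{j+1}/q_j\geq\frac12\beta^{1/\theta}\geq\frac12\beta T^2\geq2b$, and by induction $\sum_{i<j}(b-1)q_i<q_j/2$. So $A_1\sub[N]$, and two elements whose highest differing digits are $a_j\neq a_j'$ are at distance within $q_j/2$ of $|a_j-a_j'|q_j$. Given an element of $A_1$, the number of elements that share its digits in positions $j$ and above is $\asymp\beta^j$. Given the digits above position $j$, the allowed values of $a_j$ form a union of runs of $u$ consecutive integers.

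\smallbreak
Let $a\in A_1$ and $q_j\leq R\leq q_{j+1}$ with $j<m$, and write $x=R/q_j\in[1,2\beta^{1/\theta}]$. These observations give
\[|A_1\cap B(a,R)|\asymp\beta^j\min(\beta,x),\qquad R^\theta\asymp T\beta^jx^\theta.\]
Since $\frac12\leq\min(\beta,x)x^{-\theta}\leq T^2$, the ratio of these two quantities is $\gg T^{-1}$ and $\ll T$. The same is true for $1\leq R\leq q_0$, where the ball contains at most three points and $1\leq R^\theta\leq2T$. Thus $A$ is $(\al,C_1T)$-regular, for some $C_1=C_1(n,\ell,p)$.

\smallbreak
Given a large $M$, choose the largest $u$ for which $C_1T\leq M$. Then $T\asymp M$, so the condition $T^2\geq4p$ holds, and $u\geq T^2/p$ is large, uniformly in $\al$. Since $\log|A|=m\log\beta+k\log N\geq(\al/\theta)m\log\beta$, we have
\begin{equation}\label{digits}
m\leq\frac{\gamma\log|A|}{2\log T}\leq\frac{\gamma\log|A|}{2\log M-O(1)}.
\end{equation}

\smallbreak
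For sumsets, take $\ell=p=1$. Adding digit by digit gives $|A+A|\leq2^{k+m}|A|$. The first part of Theorem~\ref{sharp} follows from \eqref{digits} on letting $m\to\infty$.

\smallbreak
For the energy, write $e(\mathcal B)=\int(1_{\mathcal B}*1_{\mathcal B})^2/\mathrm{vol}(\mathcal B)^3$ for $\mathcal B\sub\R^\ell$. We use the known fact that a Euclidean ball has $e(\mathcal B)\geq e^{-(\kappa+o(1))\ell}$ as $\ell\to\infty$; see \cite{Sha,Lon}. Here is a short proof. Let $G_1,\ldots,G_4$ be standard Gaussians in $\R^\ell$ with pairwise covariance $-\frac13\Id$, so that their sum is zero. With probability tending to $1$, all four have norm $(1+o(1))\sqrt\ell$. On this event, the density of $(G_1,G_2,G_3)$ is
\[(2\pi)^{-3\ell/2}e^{\kappa\ell}\exp\Big(-\frac38\sum_{i=1}^4|G_i|^2\Big)=(2\pi e)^{-3\ell/2}e^{(\kappa+o(1))\ell}.\]
A ball of radius $(1+o(1))\sqrt\ell$ has volume $(2\pi e)^{\ell/2}e^{o(\ell)}$, and the claim follows.

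\smallbreak
The quantity $e(\mathcal B)$ is invariant under translation and dilation. Approximating a ball by a union of small cubes, we can therefore choose $\ell$, $p$ and $\Sigma_0$, depending only on $\eps$, such that
\[e\big(\Sigma_0+[0,1)^\ell\big)>e^{-(\kappa+\eps/2)\ell}.\]
As $u\to\infty$, the ratio $E(\Sigma)/|\Sigma|^3$ converges to the left side. We also have $E(A_1)\geq E(\Sigma)^{m/\ell}$ and $E([N])\geq\frac23N^3$. So for large $M$,
\[E(A)\geq(2/3)^ke^{-(\kappa+\eps/2)m}|A|^3.\]
Together with \eqref{digits}, this proves the second part of Theorem~\ref{sharp}. \qed

\end{document}
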